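\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Symmetric tensors, interpolation and invariants of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an infinite field or the integers, the ring of invariants of
several $n\times n$ matrices is the abelianization of the algebra of
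symmetric tensors of order $n$ over a free algebra. Vaccarino deduced
this from the theorems of Donkin and Zubkov on generators and
relations for matrix invariants. We give a short direct proof, which
uses neither these theorems nor the representation theory of linear or
symmetric groups. Injectivity and surjectivity both come from one
interpolation formula of Lagrange type.
\end{abstract}

\maketitle

\section{Introduction}
Over an infinite field $\K$, the conjugation invariants of one
$n\times n$ matrix are the symmetric polynomials in its eigenvalues.
They can therefore be identified with the symmetric tensors in
$\K[x]^{\otimes n}$.

For $m$ matrices one replaces $\K[x]$ by the free associative algebra
$F=\K\{x_1,\dots,x_m\}$. Write $TS^n_{\K}(F)=(F^{\otimes n})^{S_n}$,
and let $TS^n_{\K}(F)^{ab}$ be the largest commutative quotient of
this algebra. The following is the main theorem of \cite{v}.

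\begin{theorem}[Vaccarino]\label{main}
If $\K$ is an infinite field or $\Z$, there is an isomorphism of
graded $\K$-algebras
\[
\delta:TS^n_{\K}(F)^{ab}\longrightarrow\K[Mat(n,\K)^m]^{GL(n,\K)}
\]
onto the invariants of simultaneous conjugation, which sends the class
of $f^{\otimes n}$ to the function $X\mapsto\det f(X_1,\dots,X_m)$.
\end{theorem}

The proof in \cite{v} finds a presentation of the left side, refining
work of Ziplies, and matches it with a presentation of the right side.
The latter carries the difficulty. In characteristic zero it goes back
to Sibirskii, Procesi and Razmyslov. In general the generators are due
to Donkin \cite{d1,d2} and the relations to Zubkov \cite{zu}, and both
rest on the theory of modules with good filtration. A self-contained
treatment is the subject of the book of De Concini and Procesi
\cite{dp}.

We do not present either side. We work instead with the polynomial
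\begin{equation}\label{kappa}
\kappa(T,X)=\det\Big(1-\sum_{i=1}^mT_i\otimes X_i\Big)=\kappa(X,T),
\end{equation}
where the $T_i$ are $k\times k$ and the $X_i$ are $n\times n$
matrices. The central fact is Corollary~\ref{span}: an invariant of
$T$ that has degree at most $n$ in the last rows is a linear
combination of the functions $\kappa(\,\cdot\,,X)$. Gaussian
elimination lifts $\kappa(T,\,\cdot\,)$ to $TS^n_{\K}(F)^{ab}$, and
thereby turns linear forms on this algebra into invariants of $T$ of
just this kind. So $\delta$ is injective. The same fact, with $T$ and
$X$ exchanged, says that $\delta$ is surjective.

\begin{remark}
Corollary~\ref{span} is a form of the spanning theorem for
semi-invariants of quivers \cite{dw,dz,sv}, in the case of the
Kronecker quiver. Since that theorem implies Donkin's, we do not quote
it, but prove what we need from scratch. The closest earlier arguments
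are those of Belkale \cite{be} and of Derksen, Schofield and Weyman
\cite{dsw}; see Remark~\ref{credit}. The two points that appear to be
new are the proof of spanning by residues, and the observation that
spanning also gives the injectivity of $\delta$.
\end{remark}

\section{Conventions and notation}
\begin{itemize}
\item The integers $m,n,k$ are positive, and $\M_k=Mat(k,\K)^m$. For a
tuple of matrices $S=(S_i)$ we write $gSh=(gS_ih)$.
\item We put $A=TS^n_{\K}(F)^{ab}$ and $P=\K[\M_n]$. The generic
matrices are $\xi_1,\dots,\xi_m\in Mat(n,P)$.
\item The algebras $F$, $A$, $P$ are graded by total degree. The
components of degree $d$ are $F_d$, $A_d$, $P_d$. A hat denotes
completion, so that $\widehat F=\prod_dF_d$.
\item An elementary matrix is a matrix $1+tE_{ab}$ with $a\ne b$ and
$t\in\K$. If $\K$ is algebraically closed, these and the scalar
matrices generate $GL(k,\K)$.
\end{itemize}
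From algebraic geometry we use the following textbook facts:
Grassmannians are projective; a proper morphism of affine varieties is
finite; the theorem on the dimension of fibres; the Jacobian criterion
for a field extension to be separable algebraic; and a function
regular on affine space outside a closed set of codimension at least
two is a polynomial.

\section{Symmetric tensors and generic matrices}
The symmetric group permutes the basis of $F^{\otimes n}$ formed by
the tensor products of words, so the orbit sums are a basis of
$TS^n_{\K}(F)$. Hence each $A_d$ is a finitely generated module, and
the formation of $TS^n_{\K}(F)$ commutes with extension of scalars.
So does that of $A$. For $f\in F$ let $D(f)\in A$ be the class of
$f^{\otimes n}$. Then $D(fg)=D(f)D(g)$ and $D(1)=1$.

\begin{lemma}\label{powers}
Over an infinite field, $A$ is spanned by the $D(f)$ such that $f$ has
constant term $1$.
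\end{lemma}
\begin{proof}
Every orbit sum is a coefficient of a polynomial
$(1+\sum_wt_ww)^{\otimes n}$ in variables $t_w$, where $w$ runs over
finitely many nonempty words. Over an infinite field the coefficients
of a polynomial lie in the span of its values.
\end{proof}

We now define $\delta$, first for $\K=\Z$. Through $x_i\mapsto\xi_i$
the algebra $F^{\otimes n}$ acts on the $n$-th tensor power over $P$
of $P^n$, and symmetric tensors commute with the permutations of the
factors. The elements on which $S_n$ acts by the sign are the
$P$-multiples of
$\omega=\sum_\sigma\sgn(\sigma)\,e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(n)}$.
Thus the rule $a\omega=\delta(a)\omega$ defines a graded homomorphism
$TS^n_{\Z}(F)\to P$, which factors through $A$. Extending scalars, we
obtain $\delta:A\to P$ over any $\K$, given by the same rule. In
particular
\begin{equation}\label{delta}
\delta(D(f))=\det f(\xi).
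\end{equation}
Over an infinite field the image of $\delta$ consists of invariants,
by Lemma~\ref{powers}. The same holds over $\Z$, because it holds over
$\mathbb Q$.

\section{Pencils}\label{pencils}
In this section and the next, $\K$ is an algebraically closed field.

\subsection{Determinant}
The component of degree $d$ of $D(f)$ depends only on the terms of $f$
of degree at most $d$, and it is a form of degree $n$ in their
coefficients. So $D$ extends to a multiplicative map
$\widehat F\to\widehat A$, and \eqref{delta} remains true in
$\widehat P$. We have
\begin{equation}\label{uv}
D(1-uv)=D(1-vu)\qquad(u,v\in\widehat F).
\end{equation}
Indeed, if $u$ has nonzero constant term then it is invertible, and
$1-uv$ and $1-vu$ are conjugate. In general, \eqref{uv} therefore
holds with $u+t$ in place of $u$ for all but one $t\in\K$. In each
degree it is a polynomial identity in $t$, so it holds for $t=0$.

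Call $M\in Mat(k,\widehat F)$ \emph{admissible} if all principal
minors of its constant term are nonzero. Gaussian elimination then
gives a unique factorization $M=L\diag(h_1,\dots,h_k)U$, with $L$
lower and $U$ upper unitriangular. The \emph{pivots} $h_j$ are the
units
\begin{equation}\label{pivot}
h_j=M_{jj}-M_{j,<j}\,(M_{<j,<j})^{-1}M_{<j,j},
\end{equation}
where $<j$ stands for the indices $1,\dots,j-1$. We set
$\Det M=\prod_jD(h_j)\in\widehat A$.

\begin{lemma}\label{order}
$\Det M$ is unchanged when the same permutation is applied to the rows
and the columns of $M$.
\end{lemma}
\begin{proof}
It is enough to exchange $j$ and $j+1$. By \eqref{pivot} this affects
only the pivots $h_j$ and $h_{j+1}$. Let
$\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ be the
block in positions $j,j+1$ after $j-1$ steps of elimination, and put
$u=e^{-1}c$, $v=a^{-1}b$. The two pivots are $a$ and $e(1-uv)$ before
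the exchange, and $e$ and $a(1-vu)$ after it. Apply \eqref{uv}.
\end{proof}

\subsection{Lifting $\kappa$}
\begin{definition}
For $T\in\M_k$ put $M_T=1-\sum_iT_ix_i$, and let $\Delta_d(T)\in A_d$
be the component of degree $d$ of $\Det M_T$. Let $\kappa_d(T,X)$ be
the component of \eqref{kappa} of degree $d$ in $T$. It is also the
component of degree $d$ in $X$.
\end{definition}

\begin{proposition}\label{lift}
Let $d\ge1$.
\begin{enumerate}
\item The map $\Delta_d:\M_k\to A_d$ is polynomial and homogeneous of
degree $d$. Its total degree in the entries of the last rows of
$T_1,\dots,T_m$ is at most $n$.
\item $\Delta_d(gTg^{-1})=\Delta_d(T)$ for $g\in GL(k,\K)$.
\item $\delta(\Delta_d(T))=\kappa_d(T,\xi)$.
\item For $k=1+m+\dots+m^{d-1}$ the values of $\Delta_d$ span $A_d$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Expand the inverse in \eqref{pivot} as a geometric series. The
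coefficient in $h_j$ of a word of length $l$ is then a form of degree
$l$ in $T$, which gives the first assertion. The last rows do not
occur in $h_1,\dots,h_{k-1}$, and $h_k$ has degree at most $1$ in
them. Since $D$ has degree $n$, the second assertion follows.

(2) We may assume that $g$ is elementary. Put $T'=gTg^{-1}$. The
matrix $gM_T=M_{T'}g$ has constant term $g$, so it is admissible. By
Lemma~\ref{order} we may order the indices as we please. In an order
that makes $g$ lower triangular, $gM_T$ and $M_T$ have the same
pivots. In an order that makes $g$ upper triangular, $M_{T'}g$ and
$M_{T'}$ have the same pivots. Hence $\Det M_T=\Det M_{T'}$.

(3) Substitute $\xi$ for $x$ in the factorization of $M_T$ and take
ordinary determinants. This gives
$\kappa(T,\xi)=\prod_j\det h_j(\xi)$, which is $\delta(\Det M_T)$ by
\eqref{delta}.

(4) Let $f=1-\sum_wa_ww$, where $w$ runs over the words of length
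$1,\dots,d$. By Lemma~\ref{powers} it suffices to find $T$ with
$\Det M_T=D(f)$. Index rows and columns by the words of length less
than $d$, taking the nonempty words by increasing length and the empty
word $\emptyset$ last. Define $N=\sum_iT_ix_i$ by
\[
N_{w,wx_i}=x_i\quad(|w|<d-1),\qquad
N_{w,\emptyset}=\sum_ia_{wx_i}x_i\quad(|w|<d),
\]
all other entries being zero. The block $N'=N_{<k,<k}$ is strictly
upper triangular, so the first $k-1$ pivots of $M_T=1-N$ are $1$. The
row $N_{k,<k}(1-N')^{-1}$ has the entry $w$ in position $w$. By
\eqref{pivot} the last pivot is $1-\sum_{|w|<d}wN_{w,\emptyset}=f$.
\end{proof}

\begin{remark}
The construction of $\Det$ is that of Dieudonn\'e's determinant
\cite{di}, followed by $D$. Part (4) is Higman's linearization
\cite{hi}.
\end{remark}

\section{Interpolation}

\subsection{Residues}
The next lemma is classical. Its proof is the transformation law for
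residues, for which see \cite[Ch.~5]{gh}.

\begin{lemma}\label{res}
Let $W$ be a normal irreducible affine variety. Let
$s_1,\dots,s_r\in\K[W][z_1,\dots,z_r]$ and put
$J=\det(\partial s_i/\partial z_j)$. Suppose that $B=\K[W][z]/(s)$ is
a domain, that it is a finite extension of $\K[W]$, and that $J\ne0$
in $B$. Then there is a dense open set $W^\circ\subset W$ such that,
for every $H\in\K[W][z]$, the function
\[
w\longmapsto\sum_{z:\ s(w,z)=0}\frac{H(w,z)}{J(w,z)}
\]
is defined on $W^\circ$ and agrees there with an element of $\K[W]$.
\end{lemma}
\begin{proof}
Let $p_j(z_j)$ be the monic minimal polynomial over $\K(W)$ of the
class of $z_j$ in $B$. It is separable because $J\neq0$, and its
coefficients lie in $\K[W]$ because $W$ is normal. Since it vanishes
in $B$, we can write $p_j=\sum_lq_{jl}s_l$ with $q_{jl}\in\K[W][z]$.
Put $q=\det(q_{jl})$, and let $W^\circ$ be the set where the
discriminants of all the $p_j$ are nonzero.

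Specialize to $w\in W^\circ$, and let $z$ be a common zero of the
$p_j$. If $s(z)\ne0$, then $s(z)$ is in the kernel of $(q_{jl}(z))$,
so $q(z)=0$. If $s(z)=0$, differentiation gives
$q(z)J(z)=\prod_jp_j'(z_j)\ne0$. Therefore
\[
\sum_{s(z)=0}\frac{H(z)}{J(z)}
=\sum_{p_1(z_1)=\dots=p_r(z_r)=0}\frac{H(z)q(z)}{\prod_jp_j'(z_j)}.
\]
By Lagrange interpolation in each variable, the right side is the
coefficient of $\prod_jz_j^{\deg p_j-1}$ in the remainder of $Hq$
modulo $p_1,\dots,p_r$. As the $p_j$ are monic, this remainder can be
computed in $\K[W][z]$ before specializing.
\end{proof}

\subsection{Subrepresentations}
Let $S=(S_0,\dots,S_m)$ be a tuple of $k\times k$ matrices and let
$Q=(Q_0,\dots,Q_m)$ be a tuple of $n\times mn$ matrices. Consider the
linear map
\begin{equation}\label{hom}
(u,v)\longmapsto(Q_iu-vS_i)_{0\le i\le m},
\end{equation}
where $u$ is an $mn\times k$ and $v$ is an $n\times k$ matrix. Its
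source and target both have dimension $r=(m+1)nk$. We fix an order of
the coordinates and denote its determinant by $c(S,Q)$. For invertible
$g,h,g',h'$ of the appropriate sizes we have
\[
g'Q_ih'u-vgS_ih=g'\big(Q_i(h'uh^{-1})-(g'^{-1}vg)S_i\big)h,
\]
and taking determinants gives
\begin{equation}\label{weight}
c(gSh,g'Qh')=\det(gh)^n\det(g')^{mk}\det(h')^k\,c(S,Q).
\end{equation}
For $X\in\M_n$ let $Q^X_0$ be the row of transposes
$(X_1^t,\dots,X_m^t)$, and let $Q^X_1,\dots,Q^X_m$ be the projections
$(\K^n)^m\to\K^n$. For $S=(1,T_1,\dots,T_m)$ and $Q=Q^X$, the
components of \eqref{hom} are $\sum_iX_i^tu_i-v$ and the $u_i-vT_i$,
where $u_1,\dots,u_m$ are the blocks of $u$. Eliminating the $u_i$
leaves $v\mapsto\sum_iX_i^tvT_i-v$. Hence
\begin{equation}\label{ckappa}
c((1,T),Q^X)=\pm\kappa(T,X).
\end{equation}

Let $E=\K^{k+mn}$ and $E'=\K^{k+n}$, and let $\R$ be the affine space
of tuples $R=(R_0,\dots,R_m)$ of linear maps $E\to E'$. Put
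\[
Y=\{(R,U,V)\in\R\times Gr(k,E)\times Gr(k,E')\;:\;
R_iU\subset V\text{ for all }i\}.
\]
The projection $\pi:Y\to\R$ is proper. The variety $Y$ is irreducible,
being a vector bundle over the product of the Grassmannians. At a
point $y=(R,U,V)$ the $R_i$ induce maps $U\to V$ and $E/U\to E'/V$.
After a choice of bases these are tuples of matrices $S_y$ and $Q_y$
of the sizes considered above.

Any bases of $E$ and $E'$ define an open \emph{chart} of $Y$, on which
$U$ and $V$ are the column spaces of matrices $\binom1u$ and
$\binom1v$. Write
$R_i=\left(\begin{smallmatrix}\alpha_i&\beta_i\\
\gamma_i&\varepsilon_i\end{smallmatrix}\right)$, with $\alpha_i$ of
size $k\times k$. The chart is cut out in $\R\times\K^r$ by the $r$
entries of
\begin{equation}\label{eqs}
s_i=\gamma_i+\varepsilon_iu-v(\alpha_i+\beta_iu)\qquad(0\le i\le m).
\end{equation}
These equations can be solved for the $\gamma_i$, so
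$\K[\R][u,v]/(s)$ is a polynomial ring and $\dim Y=\dim\R$. On the
chart we may take
\[
S_y=(\alpha_i+\beta_iu)_i,\qquad Q_y=(\varepsilon_i-v\beta_i)_i.
\]
The differential of \eqref{eqs} with respect to $(u,v)$ is then
exactly the map \eqref{hom} for $S_y$ and $Q_y$. So the Jacobian is
\begin{equation}\label{jac}
J=c(S_y,Q_y).
\end{equation}
Every pair $(S,Q)$ occurs on the chart, so $J$ is not identically zero
there, by \eqref{ckappa}. Thus $\K(Y)$ is algebraic over the field
generated by the entries of $R$. Since $\dim Y=\dim\R$, the proper map
$\pi$ is dominant, hence surjective.

\subsection{The formula}
Say that a polynomial $\Phi$ on $Mat(k,\K)^{m+1}$ has \emph{weight}
$n$ if $\Phi(gSh)=\det(gh)^n\Phi(S)$ for all $g,h\in GL(k,\K)$.

\begin{theorem}[Interpolation Formula]\label{interp}
There is a dense open set $\Omega\subset\R$ such that, for every
$R\in\Omega$, every $\Phi$ of weight $n$ and every $S$,
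\begin{equation}\label{formula}
\Phi(S)=\sum_{y\in\pi^{-1}(R)}\Phi(S_y)\,\frac{c(S,Q_y)}{c(S_y,Q_y)}.
\end{equation}
\end{theorem}
\begin{proof}
Denote the right side by $I(R,S)$ whenever the fibre is finite and the
denominators are nonzero. By \eqref{weight} no term depends on the
bases used for $S_y$ and $Q_y$. Replacing $R$ by $tR$, with $t\neq0$,
keeps the pairs $(U,V)$ and multiplies $S_y$ and $Q_y$ by $t$, which
has the effect of a change of these bases. Hence
\begin{equation}\label{scale}
I(tR,S)=I(R,S).
\end{equation}

\emph{Step 1: the sum does not depend on $R$.}
Let $\R'\subset\R$ be the set over which the fibres of $\pi$ are
finite. The union of the positive dimensional components of the fibres
is closed in $Y$ and is not all of $Y$. So its image $\R\setminus\R'$
is closed and has dimension at most $\dim\R-2$.

Take a point of $\R'$. Finitely many subspaces of the same dimension
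have a common complement, so the fibre over this point lies in one
chart. As $\pi$ is closed, the point has a principal open
neighbourhood $W$ such that all of $\pi^{-1}(W)$ lies in this chart.
Then $\pi^{-1}(W)$ is affine, and its coordinate ring is the domain
$\K[W][u,v]/(s)$. It is proper over $W$, hence finite, and it maps
onto $W$. By \eqref{jac} we can apply Lemma~\ref{res} with
$H=\Phi(S_y)c(S,Q_y)$. We find that $I(\,\cdot\,,S)$ agrees with a
regular function on $W$ on a dense open set $W^\circ$, which depends
on neither $\Phi$ nor $S$.

The regular functions obtained for two sets $W$ agree on a dense open
set. They therefore glue to a regular function on $\R'$, which is a
polynomial because the complement has codimension at least two. By
\eqref{scale} this polynomial is invariant under scaling, so it is
constant. Fix one of the sets $W$, with its chart, and put
$\Omega=W^\circ$. For $R\in\Omega$ the sum $I(R,S)=I(S)$ depends only
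on $S$. It is plainly a polynomial in $S$.

\emph{Step 2: evaluation.}
Let $y_0=(R,U_0,V_0)\in\pi^{-1}(\Omega)$ and $S=S_{y_0}$. We compute
$I(S)$ using this $R$. If $y=(R,U,V)$ is another point of the fibre,
the natural maps $u:U_0\to E/U$ and $v:V_0\to E'/V$ are not both zero.
They satisfy $(Q_y)_iu=vS_i$, since both sides are induced by $R_i$.
So \eqref{hom} has a kernel, and $c(S,Q_y)=0$. Only the term $y=y_0$
remains, and $I(S)=\Phi(S)$.

The set $\pi^{-1}(\Omega)$ is dense in the chart, and $y\mapsto S_y$
maps the chart onto $Mat(k,\K)^{m+1}$. Thus the polynomials $I$ and
$\Phi$ agree on a dense set, and are equal.
\end{proof}

\begin{corollary}\label{span}
Let $\varphi\in\K[\M_k]^{GL(k,\K)}$ have total degree at most $n$ in
the entries of the last rows. Then $\varphi$ is a linear combination
of the functions $\kappa(\,\cdot\,,X)$ with $X\in\M_n$. If $\varphi$
is homogeneous of degree $d$, it is a linear combination of the
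$\kappa_d(\,\cdot\,,X)$.
\end{corollary}
\begin{proof}
Consider the rational function
\[
\Phi(S)=\det(S_0)^n\,\varphi(S_0^{-1}S_1,\dots,S_0^{-1}S_m).
\]
Since $\varphi$ is invariant, $\Phi(gSh)=\det(gh)^n\Phi(S)$. To see
that $\Phi$ is a polynomial, split off the last row and column of
$S_0$ and write
\[
S_0=\begin{pmatrix}a&b\\b'&e\end{pmatrix}
=\begin{pmatrix}a&0\\b'&1\end{pmatrix}
\begin{pmatrix}1&0\\0&t\end{pmatrix}
\begin{pmatrix}1&a^{-1}b\\0&1\end{pmatrix}=g\theta h,
\qquad t=e-b'a^{-1}b.
\]
Then $\Phi(S)=\det(a)^n\,t^n\,
\varphi\big((\theta^{-1}g^{-1}S_ih^{-1})_{i\ge1}\big)$. The matrix
$\theta^{-1}$ divides the last rows by $t$, and by hypothesis $t^n$
clears this denominator. So the denominator of $\Phi$ divides a power
of $\det a$ as well as a power of $\det S_0$. These two polynomials
are coprime, so $\Phi$ is a polynomial, of weight $n$.

By Theorem~\ref{interp}, $\Phi$ lies in the span of the functions
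$c(\,\cdot\,,Q)$. As $c$ is a polynomial, this span is unchanged if
$Q$ is restricted to a dense set. We take the set where the square
matrix with block rows $Q_1,\dots,Q_m$ is invertible. Such a $Q$ has
the form $Q^Xh'$ with $h'$ invertible, so by \eqref{weight} $\Phi$ is
a combination of the $c(\,\cdot\,,Q^X)$. Put $S_0=1$ and use
\eqref{ckappa}. For the last assertion take components of degree $d$.
\end{proof}

\begin{remark}\label{credit}
The determinant $c$, the variety $Y$ and the description of the
differential are due to Schofield \cite{s1,s2}, and Crawley-Boevey
\cite{cb} showed that the general fibre of $\pi$ is reduced in every
characteristic. The vanishing in Step 2 is used in \cite{dsw} to show
that the determinants attached to the points of a general fibre are
linearly independent; Belkale \cite{be} has the analogous argument for
Schubert intersections. In \cite{dsw} they are shown to be a basis by
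a dimension count, which uses the Littlewood--Richardson rule, good
filtrations and the spanning theorem of \cite{dw}. Step 1 replaces
that count. Formula \eqref{formula} is an analogue for several
matrices of the interpolation formula of Chen and Louck \cite{cl} for
symmetric polynomials. Setting $S_0=1$ is a standard way to pass from
semi-invariants to invariants; see \cite{do}.
\end{remark}

\section{Invariants}
\begin{proof}[Proof of Theorem~\ref{main}]
We must show that $\delta$ maps $A_d$ bijectively onto the invariants
in $P_d$. This is clear for $d=0$, so let $d\ge1$. Suppose first that
$\K$ is algebraically closed.

\emph{Injectivity.} Let $a\in A_d$ with $\delta(a)=0$. By
Proposition~\ref{lift}(4) we can write $a=\sum_ja_j\Delta_d(T^{(j)})$
with $a_j\in\K$ and $T^{(j)}\in\M_k$. By Proposition~\ref{lift}(3),
\[
\sum_ja_j\kappa_d(T^{(j)},X)=0\qquad\text{for all }X\in\M_n.
\]
Let $\lambda$ be a linear form on $A_d$. By
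Proposition~\ref{lift}(1),(2) and Corollary~\ref{span},
$\lambda\circ\Delta_d$ is a linear combination of the
$\kappa_d(\,\cdot\,,X)$. Hence
$\lambda(a)=\sum_ja_j\lambda(\Delta_d(T^{(j)}))=0$. As $\lambda$ is
arbitrary, $a=0$.

\emph{Surjectivity.} An invariant $\varphi\in P_d$ has degree at most
$d$ in the last rows. Apply Corollary~\ref{span} with $(n,d)$ in place
of $(k,n)$. By the symmetry of $\kappa$, it shows that $\varphi$ is a
linear combination of the $\kappa_d(T,\xi)=\delta(\Delta_d(T))$ with
$T\in\M_d$.

\emph{Descent.} Now let $\K$ be an infinite field or $\Z$. We claim
that $\delta:A_d\to P_d$ is injective with free cokernel. For a field
this follows by extending scalars to the algebraic closure. For $\Z$,
let $N$ be the kernel and $C$ the image. Since $C$ is free,
$A_d\cong N\oplus C$. For every prime $p$ the map $\delta$ is
injective over $\overline{\mathbb F}_p$, hence modulo $p$. This says
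that $N/pN=0$ and that $C/pC\to P_d/pP_d$ is injective. So the
finitely generated group $N$ is zero, and $P_d/C$ has no torsion. This
proves the claim.

Finally, let $\varphi\in P_d$ be invariant under $GL(n,\K)$, and let
$\mathbb L$ be an algebraic closure of the fraction field of $\K$.
Invariance under $1+tE_{ab}$ is a polynomial condition on $t$. It
holds on the infinite set $\K$, hence on $\mathbb L$, and so $\varphi$
is invariant under $GL(n,\mathbb L)$. By surjectivity over
$\mathbb L$, the class of $\varphi$ in the cokernel vanishes after
extending scalars to $\mathbb L$. The cokernel is free, so this class
is zero.
\end{proof}

\begin{remark}
For an infinite set of variables, both sides of Theorem~\ref{main} are
the direct limits of the corresponding algebras for its finite
subsets. So the theorem holds in that case too.
\end{remark}

\begin{thebibliography}{99}

\bibitem{be} P. Belkale, \emph{Invariant theory of $GL(n)$ and
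intersection theory of Grassmannians}, Int. Math. Res. Not. 2004,
no.~69, 3709--3721.

\bibitem{cl} W. Y. C. Chen and J. D. Louck, \emph{Interpolation for
symmetric functions}, Adv. Math. 117 (1996), 147--156.

\bibitem{cb} W. Crawley-Boevey, \emph{Subrepresentations of general
representations of quivers}, Bull. London Math. Soc. 28 (1996),
363--366.

\bibitem{dp} C. De Concini and C. Procesi, \emph{The invariant theory
of matrices}, University Lecture Series 69, Amer. Math. Soc., 2017.

\bibitem{dsw} H. Derksen, A. Schofield and J. Weyman, \emph{On the
number of subrepresentations of a general quiver representation},
J. London Math. Soc. 76 (2007), 135--147; arXiv:math/0507393.

\bibitem{dw} H. Derksen and J. Weyman, \emph{Semi-invariants of
quivers and saturation for Littlewood--Richardson coefficients},
J. Amer. Math. Soc. 13 (2000), 467--479.

\bibitem{di} J. Dieudonn\'e, \emph{Les d\'eterminants sur un corps non
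commutatif}, Bull. Soc. Math. France 71 (1943), 27--45.

\bibitem{do} M. Domokos, \emph{Relative invariants of $3\times3$
matrix triples}, Linear Multilinear Algebra 47 (2000), 175--190.

\bibitem{dz} M. Domokos and A. N. Zubkov, \emph{Semi-invariants of
quivers as determinants}, Transform. Groups 6 (2001), 9--24.

\bibitem{d1} S. Donkin, \emph{Invariants of several matrices}, Invent.
Math. 110 (1992), 389--401.

\bibitem{d2} S. Donkin, \emph{Invariant functions on matrices}, Math.
Proc. Cambridge Philos. Soc. 113 (1993), 23--43.

\bibitem{gh} P. Griffiths and J. Harris, \emph{Principles of algebraic
geometry}, Wiley, 1978.

\bibitem{hi} G. Higman, \emph{The units of group-rings}, Proc. London
Math. Soc. 46 (1940), 231--248.

\bibitem{s1} A. Schofield, \emph{Semi-invariants of quivers},
J. London Math. Soc. 43 (1991), 385--395.

\bibitem{s2} A. Schofield, \emph{General representations of quivers},
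Proc. London Math. Soc. 65 (1992), 46--64.

\bibitem{sv} A. Schofield and M. Van den Bergh, \emph{Semi-invariants
of quivers for arbitrary dimension vectors}, Indag. Math. 12 (2001),
125--138; arXiv:math/9907174.

\bibitem{v} F. Vaccarino, \emph{Generalized symmetric functions and
invariants of matrices}, Math. Z. 260 (2008), 509--526.

\bibitem{zu} A. N. Zubkov, \emph{On a generalization of the
Razmyslov--Procesi theorem}, Algebra and Logic 35 (1996), 241--254.

\end{thebibliography}

\end{document}
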